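\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\surf{{\cal L}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\B{{\mathbb B}}
\def\ii{{\rm i}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Algebro-geometric solutions of the Schlesinger systems of arbitrary rank and their exceptional parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dragovi\'c and Shramchenko constructed local solutions of the rank two Schlesinger system from a differential of the third kind on a hyperelliptic curve, under three genericity assumptions on its poles. We remove these assumptions and extend the construction to coverings of any degree $N$ with arbitrary local exponents. It gives a global meromorphic solution of rank $N$ unless a theta-function, the denominator of Korotkin's solution, vanishes identically as the branch points vary. Our main result determines when this happens for coverings whose finite branch points are simple. For irreducible monodromy, in every degree and genus and for all exponents, the only exceptions come from odd theta-characteristics and, in genus one, from powers of the holomorphic differential. For indecomposable coverings with at least one simple branch point, the exceptions are finite in number for given exponents, and we list them when the exponents over that point vanish.
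\end{abstract}

\tableofcontents

\section{Introduction}

Solutions of the rank two Schlesinger systems in hyperelliptic theta-functions were found in \cite{DIKZ} and \cite{KiKo}. Dragovi\'c and Shramchenko \cite{DS} later built such solutions from a single Abelian differential of the third kind. Here we carry their construction over to arbitrary rank and find the parameters for which it produces a solution.

The Schlesinger system
\begin{equation}
\label{Schlesinger}
\frac{\partial A^{(j)}}{\partial u_k}=\frac{[A^{(k)},A^{(j)}]}{u_k-u_j}\quad (j\neq k),\qquad
\frac{\partial A^{(k)}}{\partial u_k}=-\sum_{j\neq k}\frac{[A^{(k)},A^{(j)}]}{u_k-u_j}
\end{equation}
for $N\times N$ matrices governs isomonodromic deformations of the Fuchsian system
\begin{equation}
\label{linsys}
\frac{d\Phi}{du}=A(u)\Phi,\qquad A(u)=\sum_{k=1}^n\frac{A^{(k)}}{u-u_k}.
\end{equation}
In \cite{DS} one has $N=2$ and $n=2g+1$, and the underlying curve is
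\begin{equation}
\label{hyper}
v^2=(u-u_1)\cdots(u-u_{2g+1}),
\end{equation}
with Riemann matrix $\B$. Two constant vectors $c_1,c_2\in\C^g$ are fixed, and $Q_1+\dots+Q_g$ is the Jacobi inversion of $c_1+\B c_2$. It is assumed that
\begin{itemize}
\item[(i)] the points $Q_j$ are distinct;
\item[(ii)] they are not ramification points;
\item[(iii)] the hyperelliptic involution does not exchange two of them.
\end{itemize}
Theorem 3 of \cite{DS} then gives a solution of \eqref{Schlesinger} for small variations of the $u_k$. Whether (i)--(iii) persist, and how the solution behaves globally, is left open there.

In higher rank, Korotkin \cite{Korotkin} solved the Riemann--Hilbert problems with quasi-permutation monodromy by the Szeg\H o kernel of an $N$-fold covering; see also \cite{EG} for cyclic coverings. The parameters are $c_1,c_2$ and an exponent at each point lying over a pole of \eqref{linsys}. His formulas have a theta-function in the denominator, so they hold outside a divisor in the space of parameters and pole positions. Along a solution of \eqref{Schlesinger}, however, the parameters are frozen and only the $u_k$ move. The denominator may then vanish identically, in which case the formulas give no solution. We call such parameters {\it exceptional}.

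In rank two, parameters with irreducible monodromy are never exceptional, by results of Bolibruch and Heu, see \cite{Heu}. This fails in higher rank, where we know of no earlier determination of the exceptional parameters. The Brill--Noether theory of general coverings \cite{Larson} does not decide the question, since a solution singles out one particular line bundle on each curve.

Our first step is a formula for $A^{(k)}$ in terms of a differential of the third kind, valid for every covering and all non-exceptional parameters (Theorem \ref{thm_solution}). It contains the formula of \cite{DS} and needs none of (i)--(iii). The solutions it describes are those of \cite{Korotkin} in another form. The main new results concern their existence.

Suppose that the covering has a simple branch point, the remaining ramification being arbitrary. If the exponents over this point vanish, then parameters with irreducible monodromy are never exceptional (Theorem \ref{thm_one}). This is the normalization that corresponds to \cite{DS}. For other exponents and an indecomposable covering, only finitely many $(c_1,c_2)$ modulo $\Z^{2g}$ are exceptional (Theorem \ref{thm_finite}).

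Our main result, Theorem \ref{thm_main}, concerns coverings of degree $N\ge3$ whose finite branch points are all simple, with any ramification over infinity. For irreducible monodromy and arbitrary complex exponents, it shows that the exceptional parameters are, up to a scalar gauge transformation, exactly the multipliers and exponents of the functions
\[
(\varphi/du)^{\kappa}.
\]
Here either $\kappa=1/2$ and $\varphi$ is the square of a section of an odd theta-characteristic, or $g=1$, $\kappa\in\C$ and $\varphi$ is the holomorphic differential.

Section \ref{sect_Hurwitz} fixes the notation, and Section \ref{sect_solution} constructs the solutions. Coverings with one simple branch point are treated in Section \ref{sect_one}. The main theorem is proved in Section \ref{sect_main}. In Section \ref{sect_back} we return to the curves \eqref{hyper} and show that (i)--(iii) hold generically precisely when $(c_1,c_2)$ is not half-integer.

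\section{Hurwitz space and multiplicative functions}
\label{sect_Hurwitz}

Let $u:\surf\to\mathbb{CP}^1$ be a connected covering of degree $N\ge2$ and genus $g\ge1$, unramified outside $\{u_1,\dots,u_n,\infty\}$. These points need not all be branch points. Their preimages are called {\it marked points} and form a set $\Sigma$. The poles of $u$ are $\infty_1=P_\infty,\infty_2,\dots,\infty_\ell$, and $H=\sum m_a\infty_a$ is its polar divisor. We use the local parameter $\xi=u^{-1/m_a}$ at $\infty_a$, and $\xi=(u-u_k)^{1/e_P}$ at a point $P$ of ramification index $e_P$ over $u_k$. The value of a differential at such a point is its coefficient of $d\xi$.

A branch point $u_k$ is {\it simple} if its fibre consists of $N-2$ regular points and one ramification point $P_k$. The covering is {\it indecomposable} if no field lies strictly between $\C(u)$ and the function field of $\surf$. If all finite branch points are simple, the monodromy group is $S_N$, so the covering is indecomposable.

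Let $T$ be the universal covering of the space of $n$-tuples of distinct points $(u_1,\dots,u_n)$. Our covering deforms to a family $\surf_t$, $t\in T$, along which we identify the marked points and the homology groups.

A {\it multiplicative function} with character $\chi:H_1(\surf\setminus\Sigma,\Z)\to\C^*$ is a multivalued meromorphic function $s$ on $\surf\setminus\Sigma$ which acquires the factor $\chi(\gamma)$ along each loop $\gamma$. Near each marked point it must be a complex power of $\xi$ times a meromorphic function. Its divisor has complex coefficients and degree zero.

Let $\rho=\sum_{P\in\Sigma}\rho_PP$ be such that $\chi$ equals $e^{2\pi\ii\rho_P}$ on a small loop around each $P$. We call the $\rho_P$ {\it exponents}. The functions with character $\chi$ for which $\dv s-\rho$ is effective are the sections of a line bundle $L=L(\chi,\rho)$ of degree $-\deg\rho$. The pair $(\chi,\rho)$ is a {\it datum} if $\deg\rho=1-g$. A datum does not depend on $t$. Put
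\[
\Theta=\{t\in T:\ H^0(\surf_t,L)\neq0\}.
\]
The datum is {\it exceptional} if $\Theta=T$. By the Riemann--Roch theorem, $h^0(L)=h^0(KL^{-1})$, where $K$ is the canonical bundle.

For large $d$ the spaces $H^0(L(dH))$ form a vector bundle of rank $dN$ over $T$. Taking the first $dm_a$ coefficients at every $\infty_a$ defines a map
\begin{equation}
\label{principal}
H^0(L(dH))\longrightarrow\C^{dN}
\end{equation}
with kernel $H^0(L)$. Thus $\Theta$ is the zero set of a holomorphic determinant.

Choose a branch of $s$ on each sheet over a base point. Continuation along a loop in the $u$-plane multiplies this row of $N$ branches on the right by a quasi-permutation matrix. These matrices form the representation induced from $\chi$, which we call the {\it monodromy} of the datum.

Multiplying all sections by a function
\begin{equation}
\label{h}
h=\prod_{k=1}^n(u-u_k)^{\lambda_k},\qquad\lambda_k\in\C,
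\end{equation}
gives a new datum with the same $\Theta$, called a {\it twist} of the old one. We say that $\chi$ {\it comes from the sphere} if it is the character of a function \eqref{h}. In that case the monodromy is a scalar multiple of a permutation representation, and is reducible.

Finally, $\partial_k$ denotes the derivative with respect to $u_k$ at fixed $u$. It preserves the character. It lowers the order of a section by at most $e_P$ at a point $P$ over $u_k$, and creates no poles elsewhere. The operator $\partial_u+\sum_k\partial_k$ annihilates every $u-u_k$, so it creates no poles at finite points.

\section{Ramified coverings and the Schlesinger system}
\label{sect_solution}

\subsection{Jacobi inversion}

Cut $\surf$ along a canonical homology basis $\{a_j,b_j\}$ avoiding $\Sigma$. Let $\omega$ be the vector of normalized holomorphic differentials, $\B$ the Riemann matrix, and $\mathcal A$ the Abel map based at $P_\infty$. For given $\rho$, the characters are parametrized by $(c_1,c_2)\in\C^{2g}/\Z^{2g}$ through
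\[
\chi(a_j)=e^{-2\pi\ii c_{2j}},\qquad\chi(b_j)=e^{2\pi\ii c_{1j}}.
\]
Let $D=Q_1+\dots+Q_g$ solve the Jacobi inversion problem
\begin{equation}
\label{inversion}
\mathcal A(D)=c_1+\B c_2-\sum_{P\in\Sigma}\rho_P\,\mathcal A(P).
\end{equation}
The paths to the marked points lie in the cut surface, and the paths to the $Q_j$ are chosen so that \eqref{inversion} holds in $\C^g$. Let $\Omega_{QP_\infty}$ be the integral of the canonical bidifferential along the chosen path from $P_\infty$ to $Q$; it has residue $1$ at $Q$ and $-1$ at $P_\infty$. Define
\begin{equation}
\label{Omega}
\Omega=\sum_{j=1}^g\Omega_{Q_jP_\infty}+\sum_{P\in\Sigma}\rho_P\,\Omega_{PP_\infty}-2\pi\ii\,c_2^t\omega .
\end{equation}
By the bilinear relations, $\psi=\exp\int\Omega$ has character $\chi$ and divisor $D+\rho-P_\infty$. Hence $L\cong\mathcal O(D-P_\infty)$, and $t\in\Theta$ exactly when the right hand side of \eqref{inversion} lies on the theta-divisor $\mathcal A({\rm Sym}^{g-1}\surf)$. For $t\notin\Theta$ the divisor $D$ is unique.

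Let $t\notin\Theta$. A section of $L(H)$ has expansions
\[
\xi^{\rho_{\infty_a}-m_a}\bigl(y_{a,0}+y_{a,1}\xi+\dots+y_{a,m_a-1}\xi^{m_a-1}+O(\xi^{m_a})\bigr)
\]
at the points $\infty_a$, the branches being fixed once and for all. Since $H^0(L)=H^1(L)=0$, the $N$ numbers $y_{a,r}$ are coordinates on $H^0(L(H))$. Let $\psi_1,\dots,\psi_N$ be the corresponding basis, with $y_{1,m_1-1}$ listed first. Then $\psi_1$ is proportional to $\psi$, and we scale $\psi$ to be equal to it. The ratios $f_i=\psi_i/\psi$ are meromorphic functions on $\surf$.

Consider also the differentials $\phi$ with $\dv\phi\ge D-P_\infty-H$, that is, with $\phi/\psi\in H^0(KL^{-1}(H))$. Let $\Tr$ denote the sum over the sheets. The function $\Tr(f_i\phi/du)$ is entire and is $o(u)$ at infinity, so it is constant. Both $H^0(L(H))$ and $H^0(KL^{-1}(H))$ restrict isomorphically to any fibre of $u$, because the kernels are isomorphic to $H^0(L)$ and $H^0(KL^{-1})$. Therefore there are unique such differentials $\phi_1,\dots,\phi_N$ with
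\begin{equation}
\label{dual}
\Tr(f_i\phi_j/du)=\delta_{ij}.
\end{equation}

\subsection{Solution of the Schlesinger system}

\begin{theorem}
\label{thm_solution}
For any covering and any non-exceptional datum, the matrices
\begin{equation}
\label{A}
A^{(k)}_{ij}=\sum_{u(P)=u_k}\res_P\frac{(df_i+f_i\Omega)\,\phi_j}{du},\qquad k=1,\dots,n,
\end{equation}
solve the Schlesinger system \eqref{Schlesinger}. The solution is meromorphic on $T$, and its polar set is exactly $\Theta$. The system \eqref{linsys} has the monodromy of the datum. The eigenvalues of $A^{(k)}$ are $(\rho_P+r)/e_P$, where $u(P)=u_k$ and $0\le r<e_P$.
\end{theorem}

{\it Proof.} We use the uniqueness argument familiar from the theory of Baker--Akhiezer functions. Let $t\notin\Theta$, and let $\Phi(u)$ be the matrix whose $i$th row consists of the branches of $\psi_i$ on the $N$ sheets. It is invertible for $u\neq u_k,\infty$.

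The coordinates $y_{a,r}$ of $\psi_i$ are constant, so $(u-u_k)\partial_k\psi_i$ is again a section of $L(H)$. Hence
\begin{equation}
\label{deformation}
\partial_k\Phi=-\frac{A^{(k)}}{u-u_k}\,\Phi
\end{equation}
for some matrices $A^{(k)}$ independent of $u$. Next, $(\partial_u+\sum_k\partial_k)\psi_i$ is a section of $L$, so it vanishes. This gives \eqref{linsys}, and the compatibility condition of \eqref{linsys} and \eqref{deformation} is \eqref{Schlesinger}.

By \eqref{dual}, the $j$th column of $\Phi^{-1}$ consists of the branches of $\phi_j/(\psi\,du)$. Since $d\psi_i=(df_i+f_i\Omega)\psi$, the residues of $d\Phi\,\Phi^{-1}$ are given by \eqref{A}. The $\psi_i$ restrict to a basis of the local sections of $L$ over $u_k$ modulo $u-u_k$, and $A^{(k)}$ represents the operator $(u-u_k)\partial_u$ on this space. The monomials $\xi^{\rho_P+r}$ are its eigenvectors, which gives the eigenvalues.

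Cramer's rule for \eqref{principal} shows that the $\psi_i$, and with them the $A^{(k)}$, are meromorphic on $T$. Suppose all $A^{(k)}$ are holomorphic at $t_0$. Then $\Phi$ extends to $t_0$ as an invertible solution of \eqref{linsys}, \eqref{deformation}. By the Hartogs theorem the $\psi_i$ extend as sections of the bundle $u_*L(H)$, and they are independent at a general point. This bundle has degree zero, so it is trivial. Thus $u_*L\cong\mathcal O(-1)^N$ and $t_0\notin\Theta$. $\Box$

\section{Coverings with a simple branch point}
\label{sect_one}

In this section $u_1$ is a simple branch point, and it is the only point that moves. Nothing is assumed about the other fibres.

\subsection{Vanishing exponents over the moving point}

\begin{theorem}
\label{thm_one}
Suppose that $\rho_P=0$ at all points over the simple branch point $u_1$.
\begin{itemize}
\item[(a)] If the monodromy is irreducible, the datum is not exceptional.
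\item[(b)] If the covering is indecomposable, the datum is exceptional if and only if there is a function $h$ of the form \eqref{h} such that $h$ is a section of $L$ or $h\,du$ is a section of $KL^{-1}$.
\end{itemize}
\end{theorem}

\begin{remark}
\label{rmk_two}
{\rm For $N=2$ the condition on $\rho$ can be achieved by a twist, so part (b) applies to every datum.}
\end{remark}

The proof starts from the first order obstruction to deforming a section, in the spirit of \cite{Heu} and \cite{LL}. In our situation this obstruction splits into two factors.

\begin{lemma}
\label{lemma_even}
If $f$ is meromorphic near $P_1$, depends holomorphically on $u_1$, and $\partial_1f=0$, then $f$ is even in $\xi=\sqrt{u-u_1}$.
\end{lemma}

{\it Proof.} If $a\xi^r$ is the lowest odd term of $f$, then $\partial_1f$ contains the term $-\frac r2a\xi^{r-2}$. $\Box$

\medskip
{\it Proof of Theorem \ref{thm_one}.} Let the datum be exceptional. On a suitable disc in the $u_1$-plane $h^0(L)$ is constant, so $H^0(L)$ and $H^0(KL^{-1})$ form vector bundles of positive rank. Take holomorphic sections of these bundles and expand them at $P_1$:
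\[
s=a_0+a_1\xi+\dots,\qquad s'=(b_0+b_1\xi+\dots)\,d\xi .
\]
The exponents at the regular points over $u_1$ are zero, so $\partial_1s$ is holomorphic there. Thus $s'\partial_1s$ is a single-valued differential whose only possible pole is $P_1$, with residue $-a_1b_0/2$. By the residue theorem,
\[
a_1b_0=0 .
\]
Consequently either $a_1\equiv0$ for all $s$, or $b_0\equiv0$ for all $s'$.

In the first case $\partial_1$ creates no pole at $P_1$, so it is a connection on the bundle $H^0(L)$. Let $f$ be a non-zero horizontal section. In the second case $s'/du$ is holomorphic at $P_1$, and so is $\partial_1(s'/du)\,du$. Then $\partial_1$ is a connection on $H^0(KL^{-1})$, and we let $f\,du$ be a non-zero horizontal section.

In both cases $f$ has character $\chi^{\pm1}$, and by Lemma \ref{lemma_even} its branches on two different sheets are proportional. The linear relations among its $N$ branches form a non-zero proper invariant subspace of the monodromy or of its dual. This proves (a).

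The meromorphic functions on $\surf$ that are even in $\xi$ form a proper subfield containing $\C(u)$. For an indecomposable covering it follows that $d\log f$ is a rational differential in $u$. Its poles are simple, so $f$ is a constant times a product of powers $(u-p)^{\lambda_p}$. The factors with $p\notin\{u_1,\dots,u_n\}$ form a polynomial, and after removing them we still have a section. This gives $h$. Conversely, such an $h$ provides a section for every $t$. $\Box$

\medskip
With $\rho=(1-g)P_\infty$, equation \eqref{inversion} takes the form $\mathcal A(D)=c_1+\B c_2$ used in \cite{DS}.

\begin{corollary}
Let $N\ge3$, let all finite branch points be simple, and let $\rho=(1-g)P_\infty$. Then the datum is exceptional if and only if $(c_1,c_2)\in\Z^{2g}$. For every other $(c_1,c_2)\in\C^{2g}$, formula \eqref{A} gives a meromorphic solution of \eqref{Schlesinger} on $T$.
\end{corollary}

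{\it Proof.} Every finite fibre contains a regular point, so the numbers $\lambda_k$ in Theorem \ref{thm_one}(b) are integers and $\chi=1$. Conversely, for $\chi=1$ the constants are sections of $L$. $\Box$

\medskip
Theorem \ref{thm_one} fails without a simple branch point, however many branch points there are.

\begin{example}
{\rm Take $v^3=\prod_{k=1}^n(u-u_k)$ with $n\ge4$ prime to $3$, and $\rho=(1-g)P_\infty$. The divisor of $du/v^2$ is $(2g-2)P_\infty$, so $L$ is an odd theta-characteristic for some $\chi$ of order two. Parity is constant in families \cite{Mumford}, so this datum is exceptional. The product of the three Galois conjugates of $\chi$ is trivial. Hence $\chi$ is not Galois invariant, and the monodromy is irreducible.}
\end{example}

\subsection{Arbitrary exponents}

\begin{theorem}
\label{thm_finite}
For an indecomposable covering with a simple branch point $u_1$ and for any $\rho$, only finitely many characters $\chi$ give an exceptional datum.
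\end{theorem}

\begin{lemma}
\label{lemma_periods}
On such a covering, a holomorphic differential $\varphi$ whose periods do not depend on $u_1$ is zero.
\end{lemma}

{\it Proof.} The differential $\partial_1\varphi$ has no periods and at most a double pole at $P_1$. Its primitive has degree at most one, so it is constant because $g\ge1$. By Lemma \ref{lemma_even}, $\varphi/du\in\C(u)$. Hence $N\varphi=\Tr\varphi=0$. $\Box$

\medskip
We use the following theorem of Buium and Hrushovski, see \cite{Hrushovski,Marker}. Let $J$ be a simple abelian variety over a differentially closed field of characteristic zero, not isomorphic to one defined over the constants. Let $J^\sharp$ be the Kolchin closure of its torsion, that is, the set of points satisfying all algebraic differential equations that hold for all torsion points. Then $J^\sharp$ meets every proper subvariety of $J$ in a finite set.

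\medskip
{\it Proof of Theorem \ref{thm_finite}.} Regard the Jacobian as an abelian variety $J$ over a finite extension of $\C(u_1)$. Embed this field in the field $F$ of germs of meromorphic functions of $u_1$. By Lemma \ref{lemma_periods}, $\B$ is not constant, so $J$ is not defined over the constants.

Suppose $J$ is not simple over the algebraic closure. Then, locally in $u_1$, the space $H^1(\surf,\C)$ is an orthogonal sum of two non-zero constant subspaces, each compatible with the Hodge decomposition. Let $\varphi_1,\varphi_2$ be holomorphic differentials from the two summands. The class of $\partial_1\varphi_1$ lies in the first one, and its principal part is $\frac12\varphi_1(P_1)\xi^{-2}d\xi$. Pairing it with $\varphi_2$ gives $\varphi_1(P_1)\varphi_2(P_1)=0$. So all holomorphic differentials of one summand vanish at $P_1$, and $\partial_1$ is a connection on the bundle they form. A horizontal section contradicts Lemma \ref{lemma_periods}. Thus $J$ is simple.

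The points $c_1+\B c_2\in J(F)$ belong to $J^\sharp$. Indeed, they are torsion points for rational $(c_1,c_2)$, and a differential equation satisfied for all rational values holds for all values by analyticity. They are distinct for distinct $(c_1,c_2)$ modulo $\Z^{2g}$: if $c_1+\B c_2\equiv0$, then $c_2^t\omega$ has constant periods, so $c_1=c_2=0$. By \eqref{inversion}, the exceptional ones lie on a translate of the theta-divisor defined over $F$. Hence they are finite in number. $\Box$

\section{Exceptional parameters for simply branched coverings}
\label{sect_main}

\subsection{The list of exceptions}

\begin{theorem}
\label{thm_main}
Let $N\ge3$ and $g\ge1$, and let all finite branch points be simple, the ramification over infinity being arbitrary. Suppose that $\chi$ does not come from the sphere; this holds whenever the monodromy is irreducible. Then the datum $(\chi,\rho)$ is exceptional if and only if, after a twist,
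\[
\rho=-\kappa\dv du\qquad\mbox{and $\chi$ is the character of}\quad(\varphi/du)^\kappa,
\]
where either
\begin{itemize}
\item[(a)] $\kappa=1/2$ and $\varphi$ is the square of a non-zero holomorphic section of an odd theta-characteristic; or
\item[(b)] $g=1$, $\kappa\in\C$ and $\varphi$ is the holomorphic differential.
\end{itemize}
In all other cases \eqref{A} is a meromorphic solution of \eqref{Schlesinger} on $T$.
\end{theorem}

\begin{remark}
{\rm For $\rho=-\frac12\dv du$ the residues at the finite branch points have eigenvalues $\frac14,-\frac14,0,\dots,0$, and $\Theta$ is the zero set of a theta-constant with complex characteristics. By the theorem, exactly $2^{g-1}(2^g-1)$ points of $\C^{2g}/\Z^{2g}$ are exceptional in this case.}
\end{remark}

\begin{remark}
{\rm Characters coming from the sphere give further exceptions, even beyond the type found in Theorem \ref{thm_one}(b). For $N=g=3$ there is a holomorphic differential $\varphi$ vanishing on $H$, and $(\varphi/du)^2$ is a section for $\chi=1$, $\rho=2H-2\dv du$. We do not classify these reducible cases. For coverings with several non-simple branch points we prove only Theorems \ref{thm_one} and \ref{thm_finite}.}
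\end{remark}

Until the end of the section the covering is as in the theorem. In Lemmas \ref{lemma_block}--\ref{lemma_all} the datum is exceptional, and $\chi$ may come from the sphere.

\subsection{Reduction to hyperelliptic curves}

A {\it system of paths} consists of simple paths from a base point to $u_1,\dots,u_n$ which meet only at the base point. The loops along them, in their natural order, give permutations $\tau_j$ of the sheets and monodromy matrices $M_j$. We renumber the $u_j$ as convenient. A {\it Hurwitz move} changes the system so that two consecutive matrices $(M,M')$ become $(MM'M^{-1},M)$. The cycles of the product $\sigma$ of the $\tau_j$ correspond to the poles of $u$.

For a permutation of $d$ letters with $l$ cycles, a {\it genus $g$ factorization} is an expression of it as a product of $2g-2+d+l$ transpositions generating $S_d$. The non-trivial $\tau_j$ form a genus $g$ factorization of $\sigma$. By a theorem of Kluitmann \cite{Kluitmann}, any two genus $g$ factorizations of the same permutation are connected by Hurwitz moves and their inverses. So every genus $g$ factorization of $\sigma$ comes from a system of paths.

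\begin{lemma}
\label{lemma_paths}
(a) For any transposition $\tau$, every permutation has a genus $g$ factorization beginning with $2g+1$ copies of $\tau$.

(b) For a given factorization of $\sigma$, the branch points can be assigned to the paths in any order.
\end{lemma}

{\it Proof.} (a) Every permutation has a genus zero factorization: use $d-l$ transpositions for its cycles and $l-1$ repeated pairs to connect them. It suffices to find one that begins with $\tau$. Let $\pi$ be the permutation. If $\tau$ joins two cycles of $\pi$, follow $\tau$ by a genus zero factorization of $\tau\pi$. If $\tau$ splits a cycle, follow it by genus zero factorizations of one of the two new cycles and of the restriction of $\tau\pi$ to the remaining letters.

(b) Suppose $\tau_i$ and $\tau_j$ do not commute. The two paths form an arc, which we push off the base point. The preimage of a neighbourhood of this arc is a union of discs. The cube of the half-twist along the arc preserves the pair $(\tau_i,\tau_j)$, so it lifts to a homeomorphism of $\surf$ supported in these discs. It carries the system to one with the same permutations and with $u_i,u_j$ interchanged. Since $N\ge3$ and the transpositions generate $S_N$, the graph of non-commuting pairs is connected. So these interchanges generate all permutations of the branch points. $\Box$

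\medskip
Put $\zeta_j=e^{\pi\ii\rho_{P_j}}$. If $\tau_j=(12)$, the upper left $2\times2$ block of $M_j$ has square $\zeta_j^2$, so it can be written as
\[
\zeta_j\begin{pmatrix}0&x_j\\x_j^{-1}&0\end{pmatrix}.
\]

\begin{lemma}
\label{lemma_block}
Suppose that $2g+1$ paths of a system, not necessarily consecutive, carry the transposition $(12)$. Then there is a number $x$ such that $x_j=\pm x$ for all these paths, and the minus sign occurs at most $g-1$ times.
\end{lemma}

{\it Proof.} Let the paths lead to $u_1,\dots,u_{2g+1}$. A neighbourhood of their union is a disc containing no other $u_j$. Moving in $T$, we may assume that this disc is $|u|<r$ with $r$ arbitrarily large, and that $u_1,\dots,u_{2g+1}$ have any prescribed positions in $|u|<1$. Over the disc, the sheets $1$ and $2$ form the part $|u|<r$ of the curve \eqref{hyper}. This part has genus $g$ and connected boundary, so its complement in $\surf$ is a disc.

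Let $\Delta\subset\surf$ be the complement of the part $|u|\le1$ of \eqref{hyper}. Let $z$ map $\Delta$ conformally onto the unit disc and vanish at $P_\infty$. As $r\to\infty$, the modulus of the annulus $1<|u|<r$ tends to infinity. Hence $z(P)\to0$ for every marked point $P\in\Delta$, and after a rotation $z\to u^{-1/2}$ on compact subsets of $1<|u|<\infty$.

Trivialize $L$ on $\Delta$ by $\prod_{P\in\Sigma\cap\Delta}(z-z(P))^{\rho_P}$, and on the part $|u|<4$ in a way independent of $r$. The transition function converges as $r\to\infty$. Take a section of $L$ with maximum modulus one on the annulus $2\le|u|\le3$. By the maximum principle it is bounded on both sides of the annulus, uniformly in $r$. A subsequence therefore converges to a non-zero section for a datum on \eqref{hyper}. This datum has the same blocks, the same exponents at $P_1,\dots,P_{2g+1}$, and the sum of all other exponents at infinity. It is exceptional, since the positions of the branch points were arbitrary.

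Apply Theorem \ref{thm_one}(b) and Remark \ref{rmk_two} to this datum. If $h$ is a section of $L$, then the numbers $n_j=2\lambda_j-\rho_{P_j}$ are non-negative integers with sum at most $g-1$. The row of the two branches of $h$ is proportional to a constant vector $(1,x)$. The $j$th loop multiplies it by $e^{2\pi\ii\lambda_j}=(-1)^{n_j}\zeta_j$, so $x_j=(-1)^{n_j}x$. If $h\,du$ is a section of $KL^{-1}$, the same argument with $1/h$ and $n_j=2\lambda_j+1+\rho_{P_j}$ gives $x_j=(-1)^{n_j}(-x)$. $\Box$

\begin{lemma}
\label{lemma_diagonal}
Suppose that $2g+1$ consecutive paths carry $(12)$. Let $M_0$ be the matrix of the preceding path, or the product of the matrices of the two preceding paths. If the permutation of $M_0$ fixes $1$ and $2$, then the first two diagonal entries of $M_0$ are equal.
\end{lemma}

{\it Proof.} Let $\nu$ be the ratio of these entries. Passing $M_0$ over $k$ of the paths by Hurwitz moves multiplies the first $k$ of the numbers $x_j$ by $\nu$. Lemma \ref{lemma_block} with $k=0,1$ gives $\nu=\pm1$. Suppose $\nu=-1$. As $k$ runs from $0$ to $2g+1$, the number of $x_j$ equal to $x$ changes by one at each step, from at least $g+2$ to at most $g-1$. At some step it equals $g$, which contradicts Lemma \ref{lemma_block}. $\Box$

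\subsection{The exponents modulo integers}

There is a system of paths beginning with
\begin{equation}
\label{start}
\tau_1=\dots=\tau_{2g+1}=(12),\qquad\tau_{2g+2}=(23).
\end{equation}
To obtain it, use Lemma \ref{lemma_paths}(a), move a transposition that does not commute with $(12)$ to position $2g+2$, and renumber the sheets.

\begin{lemma}
\label{lemma_finite}
After a twist, there is $\kappa\in\C$ such that $\rho+\kappa\dv du$ has integer coefficients at all points over $u_1,\dots,u_n$.
\end{lemma}

{\it Proof.} Let $R_1,R_2$ be regular points over $p\in\{u_1,\dots,u_n\}$. We choose a system whose first path leads to $p$, such that the transpositions of the other paths form a genus $g$ factorization on a set of sheets containing those that lead to $R_1,R_2$. If $p$ is not a branch point, any system beginning with $p$ will do. Otherwise we use Lemma \ref{lemma_paths}(b) and one of two factorizations. For $\ell\ge2$, take $\tau_1$ joining two cycles of $\sigma$, followed by a genus $g$ factorization of $\tau_1\sigma$. For $\ell=1$, take $\tau_1$ such that $\tau_1\sigma$ is an $(N-1)$-cycle, followed by a genus $g$ factorization of this cycle. The omitted sheet then leads to the ramification point over $p$.

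By Kluitmann's theorem and Lemma \ref{lemma_paths}(a), we can keep the first path and make the next $2g+1$ paths carry the transposition of the sheets of $R_1$ and $R_2$. Lemma \ref{lemma_diagonal} gives $\rho_{R_1}\equiv\rho_{R_2}$ modulo $\Z$. After a twist, the exponents at all finite regular points are therefore integers.

Now take a system \eqref{start}, and put $M=M_{2g+1}$, $M'=M_{2g+2}$, $\zeta=\zeta_{2g+1}$, $\zeta'=\zeta_{2g+2}$. After rescaling the branches, on the first three sheets we have
\[
M=\begin{pmatrix}0&\zeta&0\\\zeta&0&0\\0&0&1\end{pmatrix},\quad
M'=\begin{pmatrix}1&0&0\\0&0&\zeta'\\0&\zeta'&0\end{pmatrix},\quad
MM'M=\zeta\begin{pmatrix}0&0&\zeta'\\0&\zeta&0\\\zeta'&0&0\end{pmatrix}.
\]
Three Hurwitz moves on this pair replace $M$ by $(MM'M)M'(MM'M)^{-1}$. This changes $x_{2g+1}$ from $1$ to $\zeta'/\zeta$ and leaves $x_1$ unchanged. By Lemma \ref{lemma_block}, $\zeta'=\pm\zeta$. By Lemma \ref{lemma_paths}(b) this applies to any two branch points. So all $\rho_{P_j}$ are congruent modulo $\Z$ to one number $-\kappa$. $\Box$

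\medskip
From now on this twist is assumed to be made. Fix a system \eqref{start}, and let the disc $\mathcal U\subset\C$ be a neighbourhood of its first $2g+2$ paths. Over $\mathcal U$ the first three sheets form a surface $Y$ of genus $g$ with connected boundary. Let $G$ be the group of homeomorphisms of $\surf$ that cover homeomorphisms of the sphere and are the identity outside $u^{-1}(\mathcal U)$.

We use a theorem of Hilden and of Montesinos and Morton \cite{Hilden,MM}: for a simple three-fold covering of a disc with connected boundary, every homeomorphism fixing the boundary is isotopic to the lift of a braid. Thus $G$ maps onto the mapping class group ${\rm Mod}(Y)$. Let $\gamma_0$ be the lift to the first sheet of a simple loop around the first two paths. It is a non-separating curve on $Y$.

\begin{lemma}
\label{lemma_spin}
If $g\ge2$, then $2\kappa\in\Z$ and $\chi^2=1$ on the loops in $Y\setminus\Sigma$.
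\end{lemma}

{\it Proof.} As in the description of spin structures in \cite{Johnson}, we work on the bundle $T^\times Y$ of non-zero tangent vectors. For $s$ with character $\chi$, the expression $s\,(du)^\kappa$ is a multivalued function on this bundle. By Lemma \ref{lemma_finite} it does not branch over the marked points. Its multipliers therefore define a character $\hat\chi$ of $H_1(T^\times Y,\Z)$, equal to $e^{2\pi\ii\kappa}$ on the fibre circle. On the tangent lift of a curve $\gamma$ it equals $\chi(\gamma)e^{2\pi\ii\kappa w}$, where $w$ is the rotation number of the plane curve $u(\gamma)$.

For $\gamma_0$ we have $w=1$, and Lemma \ref{lemma_block} gives $\chi(\gamma_0)=\pm\zeta_1\zeta_2=\pm e^{-2\pi\ii\kappa}$. So $\hat\chi=\pm1$ on its tangent lift. Every non-separating simple closed curve on $Y$ is isotopic to an image of $\gamma_0$ under $G$, and this image plays the role of $\gamma_0$ for another system \eqref{start}. Hence $\hat\chi=\pm1$ on the tangent lifts of all such curves.

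These lifts generate $H_1(T^\times Y,\Z)$. Indeed, the curves generate $H_1(Y,\Z)$. For $g\ge2$, three of them bound a pair of pants, and the sum of their lifts is the fibre circle up to sign. Thus $\hat\chi^2=1$, which gives both claims. $\Box$

\begin{lemma}
\label{lemma_all}
All coefficients of $\rho+\kappa\dv du$ are integers.
\end{lemma}

{\it Proof.} It remains to consider the poles of $u$. Let $\infty_a$ have order $m\le N-2$, and number the sheets so that its cycle consists of the last $m$ of them. Take the factorization of $\sigma$ made of three parts:
\begin{itemize}
\item the pair $(1\,N),(1\,N)$;
\item a genus $g$ factorization on the first $N-m$ sheets, beginning with $2g+1$ copies of $(12)$;
\item a genus zero factorization of the $m$-cycle.
\end{itemize}
The product $M_0$ of the first two matrices is diagonal, and its second entry is $1$. Its first entry is the value of $\chi$ on a loop bounding a disc in $\surf$. The marked points in this disc are $\infty_a$, some finite regular points, and $m+1$ of the points $P_j$. Lemma \ref{lemma_diagonal} gives $\rho_{\infty_a}-(m+1)\kappa\in\Z$, which is the claim at $\infty_a$.

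Since $N\ge3$, at most one pole remains. The claim there follows because the degree $(2\kappa-1)(g-1)$ of $\rho+\kappa\dv du$ is an integer, by Lemma \ref{lemma_spin}. $\Box$

\subsection{Proof of Theorem \ref{thm_main}}

Three more lemmas are needed to pass from congruences to equalities. Let $E\subset\C^\Sigma$ be the linear span of $\dv du$ and the divisors $\dv(u-u_k)$. We have shown that $\rho\in E+\Z^\Sigma$ for every exceptional datum.

\begin{lemma}
\label{lemma_units}
Suppose that $\delta\in\C^\Sigma$ is, for every $t$, the divisor of a multiplicative function $f$ whose character does not depend on $t$. Then $\delta\in E$.
\end{lemma}

{\it Proof.} The function $f$ is unique up to a factor, so $d\log f$ depends continuously on $t$. Its periods have constant exponentials, so they are constant. For each $\lambda\in\C$, the function $f^\lambda$ is then a section for an exceptional datum with exponents $\lambda\delta-(g-1)P_\infty$. Hence the line $\C\delta$ has countable image in $\C^\Sigma/E$, and so $\delta\in E$. $\Box$

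\begin{lemma}
\label{lemma_transitive}
For $g\ge2$, the subgroup $G_1\subset G$ fixing every marked point acts transitively on each of three sets: the points of order two in the Jacobian, the even theta-characteristics, and the odd theta-characteristics.
\end{lemma}

{\it Proof.} The half-twist exchanging $u_1$ and $u_2$ lifts to an element of $G$ that represents the Dehn twist about $\gamma_0$ and moves marked points in two fibres only. Its conjugates represent all Dehn twists about non-separating curves. These twists generate ${\rm Mod}(Y)$.

By the proof of Lemma \ref{lemma_paths}(b), the kernel of $G\to{\rm Mod}(Y)$ induces all permutations of $u_1,\dots,u_{2g+2}$. Given two of the above conjugates, we can therefore conjugate one by an element of the kernel so that their pairs of fibres become disjoint. Their commutator then lies in $G_1$. The image of $G_1$ is normal in ${\rm Mod}(Y)$, so it contains the commutator subgroup. Its image in ${\rm Sp}(2g,\mathbb F_2)$ is thus the whole group for $g\ge3$, and contains $A_6$ for $g=2$. Both groups are transitive on the three sets. $\Box$

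\begin{lemma}
\label{lemma_theta}
The theta-functions $\theta[\epsilon](z)$ with even half-integer characteristics have no common zero. The common zeros of those with odd characteristics are the points of the period lattice.
\end{lemma}

{\it Proof.} By the Lefschetz theorem, the $4^g$ functions $\theta[\epsilon](2w)$ have no common zero and embed the Jacobian in a projective space. If all even or all odd ones vanish at $z=2w$, then $w$ and $-w$ have the same image, so $z$ is a period. At a period all odd ones vanish, so some even one does not. $\Box$

\medskip
{\it Proof of Theorem \ref{thm_main}.} In cases (a) and (b) the function $(\varphi/du)^\kappa$ is a section for every $t$; in case (a) this uses the invariance of parity \cite{Mumford}. Conversely, let the datum be exceptional.

Suppose $g=1$. A non-zero section $s$ has divisor exactly $\rho$, so $\rho\in E$ by Lemma \ref{lemma_units}. After a twist, $\rho=-\kappa\dv du$. The logarithmic differential of $s\,(\omega/du)^{-\kappa}$ is then holomorphic with constant periods. It vanishes by Lemma \ref{lemma_periods}, and we are in case (b).

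Suppose $g\ge2$. By Lemmas \ref{lemma_finite}--\ref{lemma_all}, after a twist there is $\kappa\in\{0,\frac12\}$ such that
\[
\delta=-\rho-\kappa\dv du
\]
has integer coefficients. Moreover $\chi^2=1$, because the loops in $Y$ and the loops around the marked points generate $H_1(\surf\setminus\Sigma,\Z)$. Hence
\[
L=\eta\otimes\mathcal O(\delta),\qquad\eta=L(\chi,-\kappa\dv du),\qquad\eta^2\cong K^{2\kappa}.
\]
If $\kappa=0$, then $\eta$ has order exactly two, since $\chi$ does not come from the sphere. If $\kappa=\frac12$, then $\eta$ is a theta-characteristic.

An element of $G_1$ comes from a closed motion of the points $u_k$ which returns the covering and all its marked points to their places. It acts on $\eta$ through its mapping class, and $L$ has a section all along the way. By Lemma \ref{lemma_transitive}, on every curve $\surf_t$ the bundle $\eta'\otimes\mathcal O(\delta)$ has a section for all $\eta'$ in the same one of the three sets as $\eta$.

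If $\eta$ is an even theta-characteristic, all even theta-functions vanish at $\mathcal A(\delta)$, contrary to Lemma \ref{lemma_theta}. If $\eta$ has order two, write $\mathcal O(\delta)=\eta_0\otimes L_0$ with an odd theta-characteristic $\eta_0$. The bundles $\eta'\otimes\eta_0$ include all even theta-characteristics, so we get the same contradiction at the point $L_0$.

Thus $\kappa=\frac12$ and $\eta$ is odd. By Lemma \ref{lemma_theta}, $\delta$ is a principal divisor for every $t$, and by Lemma \ref{lemma_units}, $\delta\in E$. Since $\deg\delta=0$ and $\deg\dv du\neq0$, we have $\delta=\sum\lambda_k\dv(u-u_k)$. The $\lambda_k$ are integers, because every finite fibre contains a regular point. A further twist makes $\delta=0$ without changing $\chi$, and we are in case (a). $\Box$

\section{Conclusion: back to hyperelliptic curves}
\label{sect_back}

Consider the curves \eqref{hyper} with $\rho=(1-g)P_\infty$. We first check that \eqref{A} contains the solution of \cite{DS}. The differential used there is $\tilde\Omega=\Omega-\Omega^*$, where $\Omega^*$ is the pull-back of \eqref{Omega} under the hyperelliptic involution. Assume (i)--(iii). Put $U=\prod_j(u-u(Q_j))$ and $\alpha=\tilde\Omega(P_\infty)/2$. Let $V(u)$ be the polynomial of degree less than $g$ that agrees with $v$ at the points $Q_j$. Then $\psi=\xi^{-g}(1+\alpha\xi+\dots)$ at $P_\infty$, and
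\[
f_1=1,\qquad f_2=\frac{v+V}{U}-\alpha,\qquad
\phi_1=\frac{v-V+\alpha U}{2v}\,du,\qquad\phi_2=\frac{U\,du}{2v}.
\]
With $\phi=du/v$, formula \eqref{A} gives
\[
A^{(k)}_{11}=\tfrac18\,\tilde\Omega(P_k)\phi(P_k)\bigl(\alpha U(u_k)-V(u_k)\bigr),\qquad
A^{(k)}_{12}=\tfrac18\,\tilde\Omega(P_k)\phi(P_k)U(u_k).
\]
The first entry is $-\beta_k/2$ in the notation of \cite{DS}, and the second is half of their $(12)$-entry. Our $A^{(k)}$ has eigenvalues $0$ and $\frac12$. Hence their matrices are $C(A^{(k)}-\frac14I)C^{-1}$ with $C={\rm diag}(2,1)$.

\begin{corollary}
If $(c_1,c_2)\notin(\frac12\Z)^{2g}$, then (i)--(iii) hold on a dense open subset of $T$, and the solution of \cite{DS} extends meromorphically to $T$ with polar set $\Theta$. If $(c_1,c_2)\in(\frac12\Z)^{2g}$, then (i)--(iii) hold at no point of $T$.
\end{corollary}

{\it Proof.} With integer exponents, a character coming from the sphere has square one. So in the first case $\chi$ does not come from the sphere. By Theorem \ref{thm_one} and Remark \ref{rmk_two}, the data with exponents $(1-g)P_\infty$ and $P_k-gP_\infty$ are not exceptional. Outside a proper analytic subset, $D$ is therefore unique and contains no ramification point. This gives (ii) and (iii).

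Suppose that $D$ has a multiple point $Q$ on an open subset of $T$. Then $\psi_1$ and all $\partial_k\psi_1$ vanish at $Q$, while $\psi_2(Q)\neq0$ because $\Phi$ is invertible. By \eqref{deformation}, all $A^{(k)}_{12}$ vanish. Then $\partial_u\psi=A_{11}(u)\psi$, so $\chi$ comes from the sphere, a contradiction. This gives (i), and Theorem \ref{thm_solution} gives the continuation.

In the second case $D$ is linearly equivalent to its image $D^*$ under the involution. Conditions (i)--(iii) would make $D$ non-special, so $D=D^*$, which they forbid. $\Box$

\medskip
Conditions (i)--(iii) need not be preserved by the deformation. Take any divisor that violates one of them and whose Abel image is not a half-period, and let $(c_1,c_2)$ be its coordinates. The conditions then fail on this curve and hold on a general one. By the corollary, their failure does not obstruct the continuation: the solution is holomorphic at every point outside $\Theta$.

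\end{document}
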